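\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\K{{\mathbb K}}
\renewcommand\P{{\mathbb P}}
\newcommand\Z{{\mathbb Z}}
\newcommand\be{{\mathbf e}}
\newcommand\cP{{\mathcal P}}
\newcommand\cY{{\mathcal Y}}

\title{Euler characteristics and Tits spaces of quiver Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jarra, Lorscheid and Vital showed that, for certain representations given by submonomial matrices, the Euler characteristic of a quiver Grassmannian is the cardinality of its Tits space. They conjectured the same for all indecomposable representations of tame quivers, with respect to a suitable basis. We extend their formula to all representations of the quivers of types $A_n$, $D_n$, $E_6$, $\widetilde A_{p,0}$ and $\widetilde A_{p,1}$, with one basis that serves all dimension vectors. We show that this list is complete, except possibly for some orientations of $E_7$ and $E_8$. We also disprove the conjecture, in which the basis may depend on the dimension vector, and we determine exactly for which quivers of type $\widetilde A$ it holds.
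\end{abstract}

\maketitle

\begin{small}\tableofcontents\end{small}

\section*{Introduction}

The Euler characteristic of a variety is expected to count the $\F_1$-points of a good model. This text determines how far that expectation holds for the models of quiver Grassmannians constructed in \cite{JLV}.

\subsection*{The Tits space of a quiver Grassmannian}
Let $\Lambda$ be a finite dimensional complex representation of a finite quiver $Q$. We write $\chi_\be(\Lambda)$ for the Euler characteristic of the variety $\Gr_\be(\Lambda)$ of subrepresentations with dimension vector $\be$. Given a basis $E=(E_v)_{v\in Q_0}$ of $\Lambda$, the quiver Pl\"ucker relations of Lorscheid and Weist \cite{LW16} define a model of $\Gr_\be(\Lambda)$ as a band scheme in the sense of \cite{BJL}. Its points over the Krasner hyperfield $\K$ are tuples of matroids, and the closed $\K$-points form its \emph{Tits space}. We denote their number by $\tau_\be(\Lambda,E)$. In the notation of \cite{JLV}, this is $\#\Gr_{\mathbf r}(\Lambda)^{\mathrm{Tits}}$ with $\mathbf r=\underline{\dim}\,\Lambda-\be$.

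We call $E$ an \emph{Euler basis} if $\tau_\be(\Lambda,E)=\chi_\be(\Lambda)$ for every $\be$.

\subsection*{Earlier results}
Cerulli Irelli \cite{CI}, Haupt \cite{Haupt}, and Jun and Sistko \cite{JS} used gradings to compute $\chi_\be(\Lambda)$ by counting coordinate subrepresentations. Lorscheid \cite{Lor} compared Euler characteristics with $\F_1$-points in special cases. Cell decompositions for Dynkin and tame quivers were established in \cite{LW15} and \cite{CEFR}.

Jarra, Lorscheid and Vital consider $\F_1$-representations, whose matrices have entries in $\{0,1\}$ with at most one $1$ in each row and column. By \cite[Theorem H]{JLV}, the defining basis is an Euler basis if the coefficient quiver is a tree, or if $Q$ is of (extended) Dynkin type and $\Lambda$ is indecomposable.\footnote{The word used in \cite{JLV} is ``irreducible''. Its use there for strings and cycles shows that it means indecomposable.} They deduce this from a criterion in terms of gradings. The assumption on the matrices is restrictive: if $Q$ is a tree, then an indecomposable $\F_1$-representation has dimension at most $1$ at each vertex. For arbitrary matrices, they propose the following generalization.

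\begin{conj*}[{\cite[Conjecture I]{JLV}}]
For every indecomposable representation $\Lambda$ of a tame quiver and every $\be$, some basis $E$ satisfies $\tau_\be(\Lambda,E)=\chi_\be(\Lambda)$.
\end{conj*}

\subsection*{Quivers with Euler bases}
A quiver has type $\widetilde A_{p,q}$, where $p\geq q\geq0$, if it is a cycle with $p$ arrows in one direction and $q$ in the other. Our first result removes all assumptions on the representation and identifies the quivers for which this is possible.

\begin{thmA}\label{thmA}
Let $Q$ be a connected quiver that is not of type $E_7$ or $E_8$. The following are equivalent:
\begin{enumerate}
\item every representation of $Q$ has an Euler basis;
\item every indecomposable representation of $Q$ has an Euler basis;
\item $Q$ is of type $A_n$, $D_n$, $E_6$, $\widetilde A_{p,0}$ or $\widetilde A_{p,1}$.
\end{enumerate}
In types $E_7$ and $E_8$, properties \textup{(1)} and \textup{(2)} fail if all arrows point towards the branch vertex.
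\end{thmA}

Thus the connected graphs for which (1) holds in every orientation are $A_n$, $D_n$, $E_6$ and the cycles of length at most $3$.

\subsection*{Counterexamples to the conjecture}
The conjecture asks for less than an Euler basis, since $E$ may depend on $\be$. It is nevertheless false.

\begin{thmA}\label{thmB}
Let $p_1,\dotsc,p_4\in\P^2$ be points of which no three are collinear. Let $\Lambda$ be the representation of type $\widetilde D_4$ given by the projections $\C^3\to\C^3/p_i$, and let $\be=(1,1,1,1,1)$. Then $\Lambda$ is indecomposable, $\chi_\be(\Lambda)=7$, and $\tau_\be(\Lambda,E)\geq8$ for every basis $E$.
\end{thmA}

This quiver Grassmannian is the del Pezzo surface of degree $5$. Omitting one point gives the surface of degree $6$, which illustrates the formula in \cite{JLV}. There are also infinite families of counterexamples.

\begin{thmA}\label{thmC}
Let $Q$ be of type $\widetilde A_{p,q}$ with $q\geq2$, or of type $\widetilde D_n$ with four leaves that are all sinks or all sources. Then there are an indecomposable representation $\Lambda$ and a vector $\be$ such that $\tau_\be(\Lambda,E)>\chi_\be(\Lambda)$ for every basis $E$.
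\end{thmA}

By Theorems \ref{thmA} and \ref{thmC}, the conjecture holds for a quiver of type $\widetilde A_{p,q}$ if and only if $q\leq1$.

\subsubsection*{Sketch of the proofs}
The Euler bases in Theorem \ref{thmA} are explicit. In types $\widetilde D$ and $\widetilde E$, the obstruction to their existence is that $\P^1(\F_2)$ has only three points. Indeed, replacing all nonzero matrix entries by $1\in\F_2$ does not change the $\K$-points, but it forces new subrepresentations to appear.

For Theorem \ref{thmC}, we choose matroids one vertex at a time. Dimension theory bounds the number of minimal choices from below, and the resulting estimate falls only slightly short of $\chi_\be(\Lambda)$. So $\tau_\be\leq\chi_\be$ forces the matrices to be very sparse, which is incompatible with a large Jordan block.

\subsection*{Remark on the remaining cases}
Two finer questions are not decided here. We do not classify the orientations of $E_7$ and $E_8$ that satisfy (1). For type $\widetilde E_n$, and for the orientations of $\widetilde D_n$ not covered by Theorem \ref{thmC}, we rule out Euler bases, but not bases that depend on $\be$.

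\section{Background}

For matroids we refer to \cite{Oxley}. We write $\tau$ and $\chi$ when $\Lambda$, $E$ and $\be$ are clear.

\subsection{Points over the Krasner hyperfield}\label{sub:points}
We work with the duals of the matroids of \cite{JLV}, so that ranks are dimensions. For an arrow $\alpha:s\to t$ with matrix $(a_{i,j})$, the quiver Pl\"ucker relations are the formal sums
\[
\sum_{i\in J,\ j\in E_s-I}\pm\, a_{i,j}\,\Delta_{I\cup\{j\}}\,\Delta_{J-\{i\}},
\]
where $I\subseteq E_s$ has $e_s-1$ elements and $J\subseteq E_t$ has $e_t+1$ elements. A \emph{$\K$-point} is a tuple $N=(N_v)$ of matroids of rank $e_v$ on $E_v$ for which no relation has exactly one nonzero term. Here $\Delta_B$ is nonzero if and only if $B$ is a basis. In terms of fundamental circuits and cocircuits, the condition at $\alpha$ reads as follows.
\begin{enumerate}
\item[$(\ast)$] If $D$ is a circuit of $N_t$ and $C$ is a cocircuit of $N_s$, then the $D\times C$-submatrix of $\Lambda_\alpha$ does not have exactly one nonzero entry.
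\end{enumerate}
We write $N'\leq N$ if every basis of $N'_v$ is a basis of $N_v$, for all $v$. The closed $\K$-points are the minimal ones, and we call them \emph{Tits points}.

The \emph{support} of a tuple of subspaces is the tuple of matroids given by its nonzero Pl\"ucker coordinates. The support of a subrepresentation is a $\K$-point, over any ground field. A \emph{coordinate matroid} is a matroid with one basis. By $(\ast)$, the $\K$-points that consist of coordinate matroids correspond to the subrepresentations spanned by subsets of $E$.

We use two reductions. First, reversing all arrows, transposing the matrices and replacing $\be$ by $\underline{\dim}\,\Lambda-\be$ preserves $\tau$ and $\chi$. We call this \emph{duality}. Second, if $Q$ is a tree, then an Euler basis restricts to an Euler basis on each connected subquiver $Q'$. Indeed, an arrow with $e_s=0$ or $e_t=\#E_t$ imposes no condition. So we can extend $\be$ to each component of $Q-Q'$, by $0$ if the connecting arrow points to $Q'$ and by $\underline{\dim}\,\Lambda$ otherwise.

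\subsection{Lines and hyperplanes}
If $e_v=1$, then $N_v$ is determined by its unique cocircuit $S_v$. If $e_v=\#E_v-1$, then it is determined by its unique circuit $H_v$. In both cases, all nonempty subsets of $E_v$ occur, and the order is inclusion.

Two sets are \emph{orthogonal} if their intersection is not a singleton. When we treat a vector, a row or a column as a set, we mean its support. A square matrix is \emph{monomial} if it has exactly one nonzero entry in each row and column.

\begin{lemma}\label{lem:thin}
Let $\alpha:s\to t$ be an arrow with $e_s=1$, let $n=\#E_t$, and fix $S_s$. Let $r$ be the number of rows of $\Lambda_\alpha$ that are not orthogonal to $S_s$.
\begin{enumerate}
\item Let $e_t=n-1$. The minimal sets $H_t$ satisfying $(\ast)$ consist of one row that is orthogonal to $S_s$ or of two rows that are not. Their number is $n-r+\binom r2\geq n-1$, with equality if and only if $r\in\{1,2\}$.
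\item Let $e_t=1$ and $r\geq1$. Then $(\ast)$ holds if and only if $S_t$ contains every row that meets $S_s$ once and no row that misses $S_s$. In particular, if the columns are nonzero and pairwise disjoint, then $(\ast)$ says that $S_t$ is the union of the columns in $S_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition $(\ast)$ says that the numbers $\#(R\cap S_s)$, for the rows $R$ in a circuit of $N_t$, do not add up to $1$. In (1), the only circuit is $H_t$. In (2), the circuits are the singletons outside $S_t$ and the pairs inside $S_t$.
\end{proof}

\subsection{Counting minimal elements}
Let $\cP$ be a set of tuples of matroids, and let $\pi$ forget some of their components. If $y$ is minimal in $\pi(\cP)$, then every minimal element of the fibre $\pi^{-1}(y)$ is minimal in $\cP$. We use this without further mention, together with the following bound.

\begin{lemma}\label{lem:dim}
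Suppose that $\cP$ contains the supports of all points of a closed subvariety $Z$ of a product of Grassmannians, and that the image of $Z$ in the factor $v$ has dimension $k$. Then $\cP$ has at least $k+1$ minimal elements. It has at least $k+2$ if two of its minimal elements have a common basis at $v$.
\end{lemma}

\begin{proof}
For every minimal element, choose a basis at $v$. Use the common basis twice if there is one. The corresponding Pl\"ucker coordinates have no common zero on the image of $Z$, which is projective of dimension $k$. Hence at least $k+1$ of them are distinct.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $Q$ be of type $A_n$, let all matrices be invertible of size $d$, and let $\be=(1,\dotsc,1)$. Then $\tau\geq d$, and $\tau\geq d+1$ unless all matrices are monomial. If they are all monomial, then the projection to any vertex is an isomorphism of posets.
\end{lemma}

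\begin{proof}
A line at one vertex extends to a subrepresentation. So for each $v$ and $j\in E_v$, there is a Tits point with $S_v=\{j\}$. If the column $j$ of the matrix of $s\to t$ has two nonzero entries, then a Tits point with $S_s=\{j\}$ has $\#S_t\geq2$. It thus differs from the $d$ Tits points found at $t$. The last claim follows from Lemma \ref{lem:thin}(2).
\end{proof}

\subsection{Gradings and direct sums}
A map $\partial:\bigsqcup E_v\to\Z$ is a \emph{nice grading} if, for each arrow, $\partial(i)-\partial(j)$ is the same for all nonzero entries $a_{i,j}$. The next proof adapts the initial matroid argument of \cite[Section 7]{JLV} to arbitrary matrices.

\begin{lemma}\label{lem:sum}
\begin{enumerate}
\item If a nice grading is injective on every $E_v$, then $\tau$ and $\chi$ both count the coordinate subrepresentations with dimension vector $\be$.
\item The union of Euler bases of $\Lambda'$ and $\Lambda''$ is an Euler basis of $\Lambda'\oplus\Lambda''$.
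\end{enumerate}
\end{lemma}

\begin{proof}
Let $\partial$ be nice and let $N$ be a $\K$-point. The bases of $N_v$ of least total weight form a matroid $N'_v$ by \cite{DW}. In a given relation, the weights of $I\cup\{j\}$ and $J-\{i\}$ have the same sum for all terms with $a_{i,j}\neq0$. So if one term is nonzero for $N'$, then so is every term that is nonzero for $N$. Hence $N'\leq N$ is a $\K$-point.

If $N$ is a Tits point, then all bases of $N_v$ therefore have the same weight. Any two elements of a circuit can be exchanged in a suitable basis, so $\partial$ is constant on circuits. Thus $N_v$ is the direct sum of its restrictions to the fibres of $\partial$. On the complex side, $\partial$ defines an action of $\C^\times$ on $\Gr_\be(\Lambda)$. Its fixed locus consists of the graded subrepresentations and has Euler characteristic $\chi$ by \cite{BB}. This proves (1).

For (2), let $\partial$ be $0$ on the first basis and $1$ on the second. By $(\ast)$, the $\K$-points that split along $\partial$ are the pairs of $\K$-points for $\Lambda'$ and $\Lambda''$. Every point below a split point splits with the same ranks. Hence $\tau_\be(\Lambda'\oplus\Lambda'')=\sum_{\be'+\be''=\be}\tau_{\be'}(\Lambda')\tau_{\be''}(\Lambda'')$. The fixed locus gives the same formula for $\chi$.
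\end{proof}

\subsection{Blow-ups of the plane}
Consider finitely many arrows from a vertex with space $\C^3$ to distinct vertices with space $\C^2$. Let the matrices have rank $2$, and let $\be=(1,\dotsc,1)$. If the kernels are distinct, then $\Gr_\be(\Lambda)$ is the blow-up of $\P^2$ in these points.

Let $S\subseteq\{1,2,3\}$ be nonempty. A \emph{selection at $S$} chooses one row orthogonal to $S$ from each matrix that has such a row. If $k_S$ matrices have two such rows, then there are $2^{k_S}$ selections. We abbreviate $\{1,2\}$ by $12$, and so on.

\begin{lemma}\label{lem:plane}
The Tits points with component $S$ at the source correspond to the selections at $S$ for which no nonempty proper subset of $S$ is orthogonal to all selected rows. These are:
\begin{enumerate}
\item all selections, if $\#S=1$;
\item the selections with a row that contains $S$, if $\#S=2$;
\item the selections with two rows of different two-element supports, if $\#S=3$.
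\end{enumerate}
\end{lemma}

\begin{proof}
Describe the matroid at each target by its circuit $H$. By Lemma \ref{lem:thin}(1), a minimal $H$ over $S$ is a row orthogonal to $S$ if there is one, and consists of both rows otherwise. In the latter case, every $S'$ is compatible with some $H'\subseteq H$. This proves the first claim, and (1) and (2) follow. In (3), all selected rows have at least two elements. Two different pairs are orthogonal to no nonempty proper subset of $123$, whereas a pair is orthogonal to itself and to $123$.
\end{proof}

\section{Existence of Euler bases}\label{sec:existence}

By Lemma \ref{lem:sum}(2), it suffices to treat indecomposable representations.

\subsection{Dynkin quivers}

\begin{lemma}\label{lem:small}
Let $Q$ be a Dynkin quiver. Suppose that all spaces of $\Lambda$ have dimension at most $2$ and that all maps have maximal rank. Then $\Lambda$ has an Euler basis.
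\end{lemma}

\begin{proof}
Consider a maximal connected set of vertices of dimension $2$, and identify its spaces along the arrows. At most three arrows join it to vertices of dimension $1$. Each of these defines a line, as an image or as a kernel. Choose coordinates in which the lines are spanned by vectors among $(1,0)$, $(0,1)$ and $(1,1)$. Then distinct lines have distinct supports.

Fix $\be$, and call $v$ \emph{free} if $(\#E_v,e_v)=(2,1)$. At all other vertices, the subspace and the matroid are unique. An arrow between free vertices says that the two subspaces agree, or over $\K$ that the two sets $S_v$ agree. Any other arrow is vacuous over both $\C$ and $\K$, or is contradictory over both, or prescribes one of the above lines over $\C$ and its support over $\K$. So if no arrow is contradictory, $\tau$ and $\chi$ are products over the components of the set of free vertices. In both products, a component contributes $2$, $1$ or $0$, according to whether no line, one line or several distinct lines are prescribed.
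\end{proof}

\begin{thm}\label{thm:dynkin}
In types $A_n$, $D_n$ and $E_6$, every representation has an Euler basis.
\end{thm}

\begin{proof}
By Gabriel's theorem (see \cite{DR}), an indecomposable $\Lambda$ is the generic representation of a positive root. Lemma \ref{lem:small} covers all roots except for two in type $E_6$. These have dimension $3$ at the branch vertex $0$, dimensions $2,1$ on both long arms, and dimension $1$ or $2$ on the short arm.

\medskip\noindent\textbf{The basis.}
The long arms define flags $p_1\in\ell_1$ and $p_2\in\ell_2$ in $\P^2=\P(\Lambda_0)$. We call an arm \emph{inward} if its innermost arrow points to $0$, and \emph{outward} otherwise. The two-dimensional space of a long arm is $\ell_i$ in the first case and $\Lambda_0/p_i$ in the second. The short arm defines a point or a line, and by duality we may assume that it is a line $\ell_3$. By genericity, the three lines are not concurrent and $p_i\notin\ell_j$ for $i\neq j$. Such a configuration is unique up to projective equivalence.

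We choose coordinates in which the points and the equations of the lines have the following supports. We use (II) if both long arms are outward, and (I) otherwise. The last two rows show the dual configurations.
\[
\begin{array}{l|ccc|ccc}
 & p_1&p_2&p_3&\ell_1&\ell_2&\ell_3\\ \hline
\textup{(I)} & 23&13& &1&2&3\\
\textup{(II)} & 1&2& &2&13&12\\
\textup{(I)}^\ast & 1&2&3&23&13& \\
\textup{(II)}^\ast & 2&13&12&1&2&
\end{array}
\]
All supports have at most two elements. So a space $\ell_i$ has a basis of vectors with disjoint supports, and a space $\Lambda_0/p_i$ has coordinates with disjoint supports. We use these bases.

If $e_0\in\{0,3\}$, then each arrow at $0$ is vacuous over both $\C$ and $\K$ or contradictory over both. The arms are then handled as in Lemma \ref{lem:small}. By duality, it remains to treat $e_0=1$ for all four rows of the table.

\medskip\noindent\textbf{The conditions.}
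Let $x\in\P^2$ and $S=S_0$ be the components at $0$. An inward arm whose two-dimensional vertex has $e_v=2$ is contradictory over $\C$, and also over $\K$ by Lemma \ref{lem:thin}(2). The outer arrows of the long arms behave as in Lemma \ref{lem:small}. An arm that is not contradictory does one of the following:
\begin{itemize}
\item it imposes no condition;
\item it imposes $x\in\ell_i$, which over $\K$ says that $S$ is orthogonal to $\ell_i$;
\item it imposes $x=p_i$, which over $\K$ says that $S$ is the support of $p_i$;
\item it blows up $p_i$, as in Lemma \ref{lem:plane}; this requires the arm to be outward.
\end{itemize}
The statements over $\K$ follow from $(\ast)$ and Lemma \ref{lem:thin}(2), because the matrices of inward arms have disjoint columns and those of outward arms have disjoint rows. In the first three cases, the matroids on the arm are order preserving functions of $S$. By our choice of coordinates, either all blown-up points are coordinate points, or there is only one and we are in case (I) or (II)$^\ast$.

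\medskip\noindent\textbf{The count.}
Let $Z\subseteq\P^2$ be the intersection of the imposed points and lines. The table shows that no $S$ satisfies the imposed conditions if $Z$ is empty, and that exactly one does if $Z$ is a point. It also shows that if $Z\neq\P^2$, then $Z$ contains no blown-up point and no admissible $S$ is the support of one. In that case $\Gr_\be(\Lambda)\cong Z$, and there is exactly one selection at each admissible $S$. This settles the cases where $Z$ is empty or a point.

If $Z$ is a line, then the admissible sets are two disjoint sets $S'$ and $S''$ and their union. Each row of a blow-up meets $S'\cup S''$ at most once. Indeed, a row with two elements is the support of the blown-up point, and then $Z$ is a coordinate line that misses this point. So a row orthogonal to $S'\cup S''$ is orthogonal to $S'$, and no Tits point lies over the union. Thus $\tau=2=\chi$.

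If $Z=\P^2$, we apply Lemma \ref{lem:plane}. For $k$ coordinate points it gives $\tau=3+k=\chi$. For one point with a two-element support it gives $\tau=4=\chi$.
\end{proof}

\subsection{Cycles}

\begin{thm}\label{thm:cycles}
In types $\widetilde A_{p,0}$ and $\widetilde A_{p,1}$, every representation has an Euler basis.
\end{thm}

\begin{proof}
An indecomposable representation of a cycle is a string or a band \cite{DF}. For a string, the position in the string is an injective nice grading, so Lemma \ref{lem:sum}(1) applies. A band has bases $E_v=\{1,\dotsc,m\}$ in which one arrow $\alpha:s\to t$ is an invertible upper triangular Jordan block $J$ and all other arrows are identities. If $q=1$, we take for $\alpha$ the arrow opposite to all others.

Let $N$ be a $\K$-point and let $B_v$ be the lexicographically first basis of $N_v$. An element of $B_v$ is the least element of a cocircuit, and an element outside $B_v$ is the greatest element of a circuit. So $(\ast)$ yields the following rule for an arrow $v\to w$: if $a_{i,j}$ is the only nonzero entry in the rows $\leq i$ and columns $\geq j$, then $j\in B_v$ implies $i\in B_w$.

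Hence $B_v\subseteq B_w$ along the identities, and $1<j\in B_s$ implies $j-1\in B_t$. We claim that $B_s\subseteq B_t$. For $q=1$, this follows from the path of identities. For $q=0$, that path gives $B_t\subseteq B_s$. The rule for the reversed order of $\{1,\dotsc,m\}$ applies to the diagonal of $J$ and gives $e_s\leq e_t$, so $B_s=B_t$. Therefore $(B_v)$ spans a subrepresentation, whose support lies below $N$. Thus $\tau$ counts the coordinate subrepresentations.

The same is true of $\chi$. For $q=0$, the subrepresentations are the invariant subspaces of $J$, which are all coordinate subspaces. For $q=1$, replacing $J$ by its nilpotent part does not change the subrepresentations, and then Lemma \ref{lem:sum}(1) applies to $\partial(j)=j$.
\end{proof}

\section{Counterexamples to the conjecture}

\subsection{The del Pezzo surface of degree 5}

\begin{proof}[Proof of Theorem \ref{thmB}]
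An endomorphism of $\Lambda$ preserves the four points and is therefore scalar. The blow-up of $\P^2$ in four points has $\chi=7$.

Fix a basis, and let $\tau_S$ be the number of Tits points over $S$. We use Lemma \ref{lem:plane}. If $\#S=1$, then $\tau_S=2^{k_S}\geq k_S+1$. If $\#S=2$, then each matrix has at most one row disjoint from $S$, so $\tau_S\geq2^{k_S}-1\geq k_S$. Call a pair $S$ \emph{saturated} if some matrix has a row containing $S$ and no row disjoint from $S$. In this case $\tau_S=2^{k_S}\geq k_S+1$. Let $\sigma$ be the number of saturated pairs.

If $p_i$ has support $S\neq123$, then its matrix contributes to $k_S$. If $p_i$ has support $123$, then its rows have at least two elements. Either they are two different pairs, or one of them is $123$ and the matrix contributes to $k_S$ for some pair $S$. Let $c$ be the number of matrices whose rows are two different pairs. Summing up, we get
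\begin{equation}\label{eq:dP}
\tau\ \geq\ 3+(4-c)+\sigma+\tau_{123}.
\end{equation}

\medskip\noindent\textbf{Case 1.} Some $p_i$ has support $123$. Its matrix shows that $\sigma\geq2$. Among the $2^c$ ways to select rows from the $c$ matrices above, at most two use only one support. Hence $\tau\geq9-c+\max\{0,2^c-2\}\geq8$.

\medskip\noindent\textbf{Case 2.} No $p_i$ has support $123$, so $c=0$. If three of the points were coordinate points, the fourth would be collinear with two of them. So two of the points have two-element supports. If these are the same set $S$, then $k_S\geq2$ and $\tau_S\geq2^{k_S}-1>k_S$, which improves \eqref{eq:dP} to $\tau\geq8$.

Otherwise we may assume that they are $12$ and $13$. The rows of the first matrix have supports among $3$, $12$ and $123$. If $123$ occurs, then $13$ is saturated. If not, then the rows are $3$ and $12$. The same argument applies to the second matrix. Thus either $\sigma\geq1$, or the two matrices have rows $12$ and $13$ and $\tau_{123}\geq1$. In both cases $\tau\geq8$.
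\end{proof}

\subsection{Quivers of type \texorpdfstring{$\widetilde D$}{D}}

\begin{proof}[Proof of Theorem \ref{thmC} in type $\widetilde D_n$]
By duality, we assume that the leaves are sinks. Let $m=11$ and let $J$ be the Jordan block of size $m$ with eigenvalue $2$. Put $\C^m\oplus\C^m$ at all inner vertices, with identities between them. Let the maps to the leaves send $(x,x')$ to $x$, $x'$, $x-x'$ and $x-Jx'$. The endomorphism ring is the centralizer of $J$, so $\Lambda$ is indecomposable. Let $e_v=1$ at the inner vertices and $e_v=m-1$ at the leaves. The four kernels are pairwise complementary, so the projection to $\P^{2m-1}$ gives
\[
\chi=2m(m-1)^4+4m(m-1)^3=m^4(2m-4)+462.
\]

Suppose that $\tau\leq\chi$ for some basis. Let $\cY$ be the set of $\K$-points of the path of inner vertices. For a choice $\rho$ of one row from each of the four outer matrices, let $\cY_\rho\subseteq\cY$ consist of the points whose components at the branch vertices are orthogonal to the respective rows. By Lemma \ref{lem:dim}, $\cY_\rho$ has at least $2m-4$ minimal elements. These give $m^4(2m-4)$ Tits points. There are at most $462<(m-3)^3$ others. Consequently:
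\begin{enumerate}
\item[(a)] fewer than $(m-3)^3$ Tits points have $\#H_v\geq2$ at some leaf $v$;
\item[(b)] for fewer than $(m-3)^3$ choices of $\rho$, two minimal elements of $\cY_\rho$ intersect at some vertex (by Lemma \ref{lem:dim}).
\end{enumerate}

Let $y$ be minimal in $\cY$. If two rows of one outer matrix were not orthogonal to $y$, then Lemma \ref{lem:thin}(1) would give $(m-1)^3$ Tits points, contrary to (a). So each outer matrix has at most one such row. Any two minimal elements of $\cY$ thus lie in $\cY_\rho$ for at least $(m-2)^4$ choices of $\rho$, and by (b) they are disjoint at every vertex. Hence $\cY$ has at most $2m$ minimal elements. By Lemma \ref{lem:chain}, the inner matrices are monomial, and we identify $\cY$ with the nonempty subsets $S$ of one set of $2m$ columns. Applying the above to singletons, we see that the rows of each outer matrix are pairwise disjoint.

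Suppose that a row contains three columns $a,b,c$. In at least $(m-3)^3$ ways, we can complete it to a choice $\rho$ whose other rows avoid $a,b,c$. Then $\{a,b\}$ and $\{a,c\}$ are minimal in $\cY_\rho$, contrary to (b). So every row has one or two elements.

The two-element rows are the edges of a simple graph on the $2m$ columns. It is connected because $\Lambda$ is indecomposable, so it has at least $2m-1$ edges. Call an edge \emph{split} if its ends lie in two different rows of one outer matrix. Adjacent edges $\{a,b\}$ and $\{b,c\}$ are rows of two different outer matrices, which together form an invertible matrix. If neither edge were split, then the columns $a,b,c$ of that matrix would be supported in two rows, which is impossible. So the edges that are not split are pairwise disjoint, and at least $m-1$ edges are split.

Let $S$ be a split edge. At one leaf take the row $S$, at a second take the two rows that split $S$, and at the other two make any minimal choice. No nonempty proper subset of $S$ is orthogonal to $S$, so we obtain at least $(m-1)^2$ Tits points. In total there are at least $(m-1)^3$ of them, contrary to (a).
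\end{proof}

\subsection{Quivers of type \texorpdfstring{$\widetilde A$}{A}}
Let $Q$ be of type $\widetilde A_{p,q}$ with $q\geq2$. Let $n=p+q$ and $m=512$, and fix a sink $u$. Let $\Lambda$ have the space $\C^m$ at every vertex, the unipotent Jordan block $J$ on one arrow $\alpha_0$ into $u$, and identities elsewhere. This representation is indecomposable. The \emph{excess} of an invertible $m\times m$-matrix is the number of its nonzero entries minus $m$.

\begin{lemma}\label{lem:sparse}
In every basis, the excesses of the matrices of $\Lambda$ add up to at least $9$.
\end{lemma}

\begin{proof}
Let $c$ be their sum. Put $z_{\alpha_0}=z$ and $z_\alpha=1$ for $\alpha\neq\alpha_0$, and consider
\[
\Theta:\bigoplus_v\Lambda_v\longrightarrow\bigoplus_\alpha\Lambda_{t(\alpha)},\qquad (x_v)\longmapsto\big(\Lambda_\alpha x_{s(\alpha)}-z_\alpha x_{t(\alpha)}\big).
\]
Its determinant is a nonzero constant times $\det(J-z)=(1-z)^m$, so it has $m+1$ terms. The bipartite graph of nonzero entries of $\Theta$ has $2nm$ vertices and $2nm+c$ edges. It is connected because $\Lambda$ is indecomposable. So its cycle space over $\F_2$ has dimension $c+1$. Two perfect matchings differ by an element of the cycle space, so there are at most $2^{c+1}$ of them. Each contributes one monomial in $z$ to $\det\Theta$. Hence $513\leq2^{c+1}$.
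\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC} in type $\widetilde A_{p,q}$]
We choose $\be$, assume that $\tau\leq\chi$ for some basis, and contradict Lemma \ref{lem:sparse}. All matroids below have rank at most $2$ or corank $1$, so they are representable over $\C$. To add a vertex, we represent the matroids already chosen at its neighbours and apply Lemma \ref{lem:dim} to the projective space of compatible subspaces. Except in the last step of Case 2, this space is always nonempty, so the relevant projections are surjective.

\medskip\noindent\textbf{Case 1.} There is a second sink $u'$. Removing $u$ and $u'$ leaves two paths $Y$ and $Y'$. Let $e_v=1$ on these paths and $e_u=e_{u'}=m-1$. The fibre over $(x,x')\in\P^{m-1}\times\P^{m-1}$ is a product of two projective spaces. Each has dimension $m-3$, except that one dimension rises by $1$ where $x'=x$ and the other where $x'=Jx$. Since $J$ fixes exactly one line,
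\[
\chi=m^2(m-2)^2+2m(m-2)+1=(m-1)^4.
\]
Suppose that a matrix on $Y$ or $Y'$ is not monomial. Choosing the matroids in the order $Y,Y',u,u'$ and using Lemma \ref{lem:chain}, we get $\tau\geq(m+1)m(m-2)^2>\chi$. So these matrices are monomial, and we may treat $Y$ and $Y'$ as single vertices.

Let $c$ be the excess of the arrow from $Y$ to $u$. For this arrow alone, every zero entry gives a Tits point. So does every pair of nonzero entries in one row or in one column. There are thus at least $(m^2-m-c)+2c$ Tits points. Adding $Y'$ and then $u'$ gives
\[
\tau\geq(m^2-m+c)(m-1)(m-2).
\]
For $c=2$, the right hand side is $\chi+(m-1)(m-3)$. Hence $c\leq1$. The same holds for the other three arrows into $u$ and $u'$, so the total excess is at most $4$.

\medskip\noindent\textbf{Case 2.} The sink $u$ is unique. Then $Q$ consists of two directed paths of length at least $2$ from a source to $u$. Let $a$ and $b$ be the neighbours of $u$, and let $Y$ be the path formed by the vertices other than $a,b,u$. Let $e_v=1$ on $Y$, $e_a=e_b=2$ and $e_u=m-1$. The pairs of a line $x$ and a hyperplane containing $x$ and $Jx$ form a variety of Euler characteristic $m(m-2)+1$. The fibres over it are $\P^{m-3}\times\P^{m-3}$, so
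\[
\chi=(m-1)^2(m-2)^2=T+4(m-1)^2,\qquad\text{where }T=m(m-1)^2(m-4).
\]
If a matrix on $Y$ is not monomial, then the order $Y,a,b,u$ gives $\tau\geq(m+1)(m-1)^2(m-4)>\chi$. So we may treat $Y$ as one vertex, with component $S$.

Suppose that the column $j$ of the arrow from $Y$ to $a$ has two nonzero entries, and count the Tits points of this arrow alone. At least two lie over each of the $\binom m2$ coordinate matroids $N_a$. At least $m-1$ lie over $S=\{j\}$. For at most one of the latter is $N_a$ a coordinate matroid, since its basis must contain the column. Adding $b$ and $u$, we get $\tau\geq T+(m-2)(m-1)(m-4)>\chi$. So the arrows into $a$ and $b$ are monomial, and we identify the bases at $Y$, $a$ and $b$.

At least $T$ Tits points have coordinate matroids at $Y$, $a$ and $b$. We now find others. Fix $h\in E_u$, let $R$ and $R'$ be the rows $h$ of the arrows $a\to u$ and $b\to u$, and assume that $r=\#R\geq2$. Consider the $\K$-points with $H_u=\{h\}$. For these, $S$ is orthogonal to all circuits of $N_a$, so it is a union of cocircuits. Each cocircuit is orthogonal to $R$. Hence $S$ is orthogonal to $R$, and likewise to $R'$.

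Conversely, let $S$ be orthogonal to $R$ and $R'$. Then $S$ is the support of a vector in the kernel of the row $R$. The planes in that kernel through this vector form a $\P^{m-3}$. So there are at least $m-2$ minimal choices for $N_a$, and likewise for $N_b$. By Lemma \ref{lem:dim}, there are also at least $m-2$ minimal such $S$. Hence at least $(m-2)^3$ Tits points have $H_u=\{h\}$.

If such a point has coordinate matroids at $Y$, $a$ and $b$, then their bases are $\{i\}$, $\{i,j\}$ and $\{i,k\}$ with $i,j\notin R$ and $i,k\notin R'$. There are at most $(m-2)^2\max\{m-r-1,0\}$ of these. So at least $(m-2)^2\min\{r-1,m-2\}$ Tits points are new. If the arrow $a\to u$ had excess at least $5$, summing over $h$ would give $\tau\geq T+5(m-2)^2>\chi$. The same holds for $b\to u$. So the total excess is at most $8$.
\end{proof}

\section{Obstructions to Euler bases}

\subsection{Tame trees}
Let $Q$ be of type $\widetilde D_n$ or $\widetilde E_n$, with any orientation, and let $\delta$ be its minimal positive imaginary root. We use two facts that hold over every field $k$; see \cite{DR}, and also \cite{Hen} for finite fields. First, a representation with dimension vector $\delta$ is simple regular if and only if all of its nonzero proper subrepresentations have negative defect. The defect depends only on the dimension vector. Second, the isomorphism classes of these representations are parametrized by $\P^1(k)$ minus the three points that belong to the exceptional tubes. So they exist over $\C$ but not over $\F_2$.

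\begin{prop}\label{prop:tame}
No simple regular complex representation $\Lambda$ with dimension vector $\delta$ has an Euler basis.
\end{prop}

\begin{proof}
Fix a basis and replace each nonzero matrix entry by $1\in\F_2$. The resulting representation over $\F_2$ is not simple regular. So it has a subrepresentation whose dimension vector $\be\neq0,\delta$ has nonnegative defect. Condition $(\ast)$ depends only on the positions of the nonzero entries, so the support of this subrepresentation is a $\K$-point for $\Lambda$. Thus $\tau_\be\geq1$, while $\Gr_\be(\Lambda)$ is empty.
\end{proof}

\subsection{Type \texorpdfstring{$E_7$}{E7}}
Let $a_1,a_2,a_3$ be distinct lines in $\C^2$. In $V=\C^2\otimes\C^2$, consider
\begin{align*}
F_2&=a_1\otimes\C^2, & G_2&=a_2\otimes\C^2, & K&=a_3\otimes\C^2,\\
F_1&=a_1\otimes a_1, & F_3&=F_2+\C^2\otimes a_2, & G_3&=G_2+\C^2\otimes a_3.
\end{align*}
The flags $F_1\subset F_2\subset F_3\subset V$, $G_2\subset G_3\subset V$ and $K\subset V$ form a representation $\Lambda$ of type $E_7$. An endomorphism has the form $1\otimes\varphi$ with $\varphi$ preserving $a_1,a_2,a_3$, so $\Lambda$ is indecomposable.

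\begin{prop}\label{prop:E7}
The representation $\Lambda$ has no Euler basis.
\end{prop}

\begin{proof}
Suppose that it has one. Restrict to one arrow, with an injective $n\times k$-matrix, and take $\be=(1,n-1)$. Then $\chi=k(n-1)$. By Lemma \ref{lem:thin}(1), at least $n-1$ Tits points lie over each column, and more if the column has three or more nonzero entries. Two nonzero entries in one row give a further Tits point. So the columns are disjoint and have at most two elements.

By Lemma \ref{lem:thin}(2), consecutive arrows with $e_v=1$ at their sources have the same poset of $\K$-points as their product. So the same conclusion holds for the inclusion of each of the six subspaces into $V$. The supports of its basis vectors are therefore disjoint subsets of $\{1,2,3,4\}$ of size at most $2$, which we call its \emph{blocks}.

Let $L$ and $L'$ be subspaces on different arms. Restrict to the path between them, and take $e_v=3$ at $V$ and $e_v=1$ elsewhere. Then
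\[
\chi=2\dim L\dim L'+\dim(L\cap L').
\]
Over each pair of blocks lie at least two Tits points, and three if the blocks are equal. If a block $B$ of one subspace meets two blocks of the other, then these three blocks give a further Tits point, with circuit $B$ at $V$. Therefore:
\begin{enumerate}
\item[$(\dagger)$] the number of common blocks, plus the number of blocks of either subspace that meet two blocks of the other, is at most $\dim(L\cap L')$.
\end{enumerate}

The planes $F_2$, $G_2$ and $K$ are pairwise complementary, so their six blocks are distinct. Hence one plane $L$ has a two-element block, say $12$. Let $L'$ be another of the planes. Since $L+L'=V$, some block of $L'$ meets $12$, and by $(\dagger)$ only one does. Suppose that it is not contained in $12$, say that it is $23$. Then $(\dagger)$ forces the second blocks of $L$ and $L'$ both to be $4$, which is impossible. So each plane has one of the blocks $1,2,12$ and one of the blocks $3,4,34$, and all six occur.

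Since $\Lambda$ is indecomposable, a block of $F_1$, $F_3$ or $G_3$ meets both $12$ and $34$. Suppose that this is a block of $L\in\{F_3,G_3\}$, say $13$. Then $L$ has blocks $13,2,4$, and the plane on its arm has blocks $2,4$. One of the other planes, $L'$, has the block $12$ and a block containing $3$. Both $12$ and $13$ meet two blocks of the other subspace, while $\dim(L\cap L')=1$. This contradicts $(\dagger)$.

So we may assume that $F_1$ has the block $24$, and thus that $F_2$ has blocks $2,4$. By $(\dagger)$ for $F_1$, no plane has blocks $12,34$. So $G_2$ and $K$ have blocks $12,3$ and $1,34$, in some order. On the whole quiver, take $e_v=3$ at $V$ and $e_v=1$ elsewhere. Then $\Gr_\be(\Lambda)$ is the blow-up of $\P(F_1^\perp)=\P^2$ in two points, so $\chi=5$. Let the circuit $H$ at $V$ be any of
\[
1,\quad 3,\quad 24,\quad 124,\quad 234,\quad 1234.
\]
At $G_2$ and $K$, choose the block $12$ or $34$ if it is contained in $H$, and make any minimal choice otherwise. No nonempty proper subset of $H$ is orthogonal to $24$ and to the chosen two-element blocks. So each $H$ carries a Tits point, and $\tau\geq6$.
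\end{proof}

\subsection{Wild quivers}

\begin{prop}\label{prop:wild}
If $Q$ is connected and not of (extended) Dynkin type, then $\chi_\be(\Lambda)<0$ for some $\Lambda$ and $\be$.
\end{prop}

\begin{proof}
If $Q$ is acyclic, then every projective variety is a quiver Grassmannian for $Q$, by Ringel's theorem \cite{Ringel}. Otherwise $Q$ contains an oriented cycle $C$ and a further arrow $\beta$ with an end on $C$. By duality, let the target of $\beta$ lie on $C$. All spaces and maps not mentioned below are zero.

Let $W=\C^6$ and let $\varphi=(\varphi_i):W\to(\C^2)^7$ be general. Let $X$ be the variety of planes $U\subseteq W$ together with subspaces $\varphi_i(U)\subseteq U_i\subseteq\C^2$ of total dimension $7$. In the $8$-dimensional variety $\Gr(2,6)$, the condition $\dim\varphi_i(U)\leq1$ defines a hyperplane section. This is smooth outside the locus $\varphi_i(U)=0$, which has codimension $4$ in $\Gr(2,6)$. If $k$ of the $U_i$ are zero, then $7-2k$ are lines, and the conditions have total codimension $7+2k$. By Kleiman's transversality theorem \cite{Kleiman}, only $k=0$ occurs, and $X$ is a smooth curve cut out by seven hyperplanes. By adjunction its canonical class is the hyperplane class, which has degree $14$. So $\chi(X)=-14$.

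Put one space $V$ at all vertices of $C$. Let one arrow of $C$ act by distinct nonzero scalars on the summands of $V$ given below, and let the others be identities. If the source of $\beta$ is not on $C$, take $V=(\C^2)^7$ and $\Lambda_\beta=\varphi$, with $e_v=2$ at $W$ and $e_v=7$ on $C$. If it is on $C$, take $V=W^{15}\oplus(\C^2)^7$ and $e_v=37$. In this case, let $\Lambda_\beta$ be the sum of the cyclic permutation of the copies of $W$ and of $\varphi$ on the first copy. A subrepresentation then has the form $U^{15}\oplus\bigoplus U_i$, and dimension $37$ forces $\dim U=2$. In both cases, $\Gr_\be(\Lambda)\cong X$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thmA}]
For every quiver, (1) and (2) are equivalent by Lemma \ref{lem:sum}(2). Theorems \ref{thm:dynkin} and \ref{thm:cycles} show that (3) implies (1). Property (1) fails for $\widetilde A_{p,q}$ with $q\geq2$ by Theorem \ref{thmC}, and for $\widetilde D_n$ and $\widetilde E_n$ by Proposition \ref{prop:tame}. It fails for wild quivers by Proposition \ref{prop:wild}, since $\tau\geq0$. The last assertion follows from Proposition \ref{prop:E7}, where we extend $\Lambda$ by zero in type $E_8$.
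\end{proof}

\end{document}
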